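\documentclass[11pt, oneside]{article}
\usepackage[margin=20truemm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,esint}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\divx}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{A short proof of gradient continuity\\ for the parabolic $(1,\,p)$-Laplace system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We give a short proof of Tsubouchi's theorem that weak solutions of the parabolic $(1,p)$-Laplace system have a continuous spatial gradient. The proof covers all $p\in(1,\infty)$, variable coefficients of Uhlenbeck type, and forces in the optimal range of mixed Lebesgue spaces. The gradient bound comes from one scaling argument, which is the same for every $p$ and does not require the solution to be bounded. Continuity is then proved point by point. Either the gradient tends to zero, or its length tends in measure to a positive constant, and in the second case the system is close to a heat system at small scales. The only regularity theorems quoted are classical estimates for scalar, linear, uniformly parabolic equations.
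\end{abstract}

\tableofcontents

\section{Introduction}
Let $\Omega\subset\R^n$ be a bounded domain, $\Omega_T=\Omega\times(0,T)$, $n\ge2$, $N\ge1$ and $1<p<\infty$. The parabolic $(1,p)$-Laplace system for a map $u\colon\Omega_T\to\R^N$ reads
\[
 \partial_tu-\divx\left(\frac{Du}{|Du|}+|Du|^{p-2}Du\right)=f .
\]
For $p=2$ it arises in models of Bingham fluids \cite{DL}. We study its version with variable coefficients,
\begin{equation}\label{eq:system}
 \partial_tu-\divx\Big(\big[a_1(x,t)|Du|_\gamma^{-1}+a_p(x,t)g_p(|Du|_\gamma^2)\big]Du\,\gamma(x,t)\Big)=f\quad\text{in }\Omega_T .
\end{equation}
Here $\gamma$ is a positive definite matrix and $g_p(s)$ behaves like $s^{p/2-1}$. The force $f$ lies in $L^r(0,T;L^q(\Omega))^N$, where
\begin{equation}\label{eq:qr}
 q\in(n,\infty],\qquad r\in(2,\infty],\qquad \frac nq+\frac2r<1 .
\end{equation}
When $p\le\pc\coloneqq2n/(n+2)$, one also assumes that
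\begin{equation}\label{eq:sub}
 u\in L^\varsigma_{\mathrm{loc}}(\Omega_T)^N\quad\text{for some }\varsigma>\frac{n(2-p)}p .
\end{equation}
Under these conditions Tsubouchi \cite{T} proved that $Du$ is continuous, although the ellipticity ratio of \eqref{eq:system} can blow up near the facet $\{Du=0\}$. Our aim is a simpler proof of this theorem in the same generality.

\subsection{Literature overview and strategy of the proof}
For the $p$-Laplace system, H\"older continuity of the gradient goes back to Uhlenbeck \cite{U} in the elliptic case, and to DiBenedetto--Friedman \cite{DF} and Choe \cite{Choe} in the parabolic case; see also \cite{DiB,BDLS}. When uniform ellipticity fails on a bounded set of gradients, one works with a gradient truncated away from that set \cite{SV,CF,BDGP}. Tsubouchi applied this method to parabolic $(1,p)$-Laplace equations in \cite{Tsuper,Tsub}, and to \eqref{eq:system} in \cite{T}.

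The proof in \cite{T} is the only one that we know for \eqref{eq:system}. It bounds $u$, the approximate solutions and their gradients by three Moser iterations, with a further integrability lemma for $p<2$. It then estimates truncated gradients by alternating between two cases. One case uses De Giorgi's level set method. The other uses integral estimates of second derivatives and Gehring's lemma. Finally, two different compactness arguments, for $p>\pc$ and for $p\le\pc$, remove the approximation. We replace this scheme by three steps.

\emph{Approximation.} We freeze the diffusion coefficient for very small and very large gradients. The resulting systems are uniformly parabolic and have quadratic growth, so they can be differentiated without difficulty. We compare their solutions with a mollification of $u$ that has the \emph{same} force. The force cancels, and monotonicity alone gives convergence for every $p$.

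\emph{Gradient bound.} Suppose that $|Du|_\gamma\le\mu$ in a cylinder of radius $\rho$ whose height is adapted to $\mu$. If $u$ is small compared with $\mu\rho$ on average, the energy inequality and the linear local maximum principle give $|Du|_\gamma\le\mu/2$ in a smaller cylinder. For large $\mu$ this smallness follows from an $L^\varsigma$-bound on time slices, provided $\varsigma>n(2-p)/p$. So we need neither a bound for $\sup|u|$ nor higher integrability of $Du$.

\emph{Continuity.} We argue with $u$ itself, at a single point. Let $m$ be the essential upper limit of $|Du|_\gamma$ there. If $m=0$, nothing has to be proved. If $m>0$, the weak Harnack inequality forces $|Du|_\gamma\to m$ in measure. The diffusion coefficient depends on $Du$ only through this length, so $u$ almost solves a heat system. Hence $Du$ is close to a non-zero constant at some scale, and linearization applies. This step uses no estimate of $D^2u$ and no reverse H\"older inequality.

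Several ingredients are adapted from earlier work. The computation in Lemma \ref{lem:sub} is Uhlenbeck's; versions with the matrix $\gamma$ are in \cite{BDLS} and \cite[Section 4]{T}. Cylinders adapted to the size of the gradient come from \cite{DF,DiB}. Jin--Silvestre \cite{JS} derived a Lipschitz bound from linear estimates for the normalized $p$-Laplacian. Applying the weak Harnack inequality to the gap between a subsolution and its supremum is standard for elliptic systems \cite{Caf,GM,DSV}. The drop of a supremum between two scales also plays a central role in the recent elliptic papers \cite{Ok,GLWZ}. Approximations of quadratic growth are used, for instance, in \cite{CM}. Lemma \ref{lem:conv} follows the pointwise argument of Leray--Lions \cite{LL}, and Lemma \ref{lem:Ls} is a local estimate of the type known for fast diffusion \cite{HP,DH}. Lemma \ref{lem:linear} is a form of the $A$-caloric approximation of Duzaar--Mingione \cite{DM}, and Section \ref{sec:nondeg} is the usual iteration of partial regularity theory. All of these adapted statements are proved below, and no result of \cite{T} is used.

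\subsection{Notations}
For $z_0=(x_0,t_0)$ we write
\[
 Q_\rho(z_0)=B_\rho(x_0)\times(t_0-\rho^2,t_0),\qquad \widehat Q_\rho(z_0)=B_\rho(x_0)\times(t_0-\rho^2,t_0+\rho^2),
\]
and we omit the center when it is clear. We set $L^{q,r}(B\times I)=L^r(I;L^q(B))$ and $[h]_Q=(\fint_Q|h|^2)^{1/2}$, where $\fint$ denotes an average. The symbols $D$, $\nabla$ and $\divx$ refer to the space variables. A dot denotes the Euclidean product of vectors or matrices, and repeated indices $i,j,l,\nu$ are summed from $1$ to $n$. Target spaces are omitted from function spaces. The positive constants $c$ and $C$ may change from line to line, and $O(h)$ denotes a quantity bounded by $Ch$.

\subsection{Structural assumptions and weak solutions}\label{sec:assume}
The matrix $\gamma(x,t)\in\R^{n\times n}$ is symmetric and $g_p\in C^1(0,\infty)$. There are positive constants $\gamma_0,\kappa_0,\Gamma_0$ such that, a.e.\ in $\Omega_T$ and for all $s>0$,
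\begin{gather*}
 \gamma_0\,\mathrm{Id}\le\gamma\le\gamma_0^{-1}\mathrm{Id},\qquad 0\le a_1\le\Gamma_0,\qquad \Gamma_0^{-1}\le a_p\le\Gamma_0,\\
 |\nabla a_1|+|\nabla a_p|+|\nabla\gamma|+|\partial_t\gamma|\le\Gamma_0,\\
 g_p(s)+2s\min\{0,g_p'(s)\}\ge\kappa_0s^{p/2-1},\qquad g_p(s)+s|g_p'(s)|\le\Gamma_0s^{p/2-1}.
\end{gather*}
In particular $a_1$ and $a_p$ are only measurable in time. The matrix $\sigma=\gamma^{1/2}$ also has bounded derivatives in $x$ and $t$. For $z=(x,t)$, $s>0$ and $\zeta\in\R^{N\times n}$, put $|\zeta|_\gamma=|\zeta\sigma|$ and
\[
 b(z,s)=\frac{a_1(z)}s+a_p(z)g_p(s^2),\qquad A(z,\zeta)=b(z,|\zeta|_\gamma)\,\zeta\gamma\quad(\zeta\ne0).
\]
The set of admissible fluxes is $\cA(z,\zeta)=\{A(z,\zeta)\}$ for $\zeta\neq0$, and $\cA(z,0)=\{a_1Z\gamma:|Z|_\gamma\le1\}$.

\begin{definition}\label{def:weak}
A map $u\in L^{2,\infty}_{\mathrm{loc}}(\Omega_T)$ with $Du\in L^p_{\mathrm{loc}}(\Omega_T)$ is a \emph{weak solution} of \eqref{eq:system} if there is a measurable map $S$ such that $S(z)\in\cA(z,Du(z))$ a.e.\ and $\partial_tu-\divx S=f$ in the sense of distributions.
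\end{definition}

The structural conditions of \cite{T} imply ours (let $\eps\to0$ in the ellipticity condition stated there). Every weak solution in the sense of \cite{T} satisfies Definition \ref{def:weak}.

\subsection{Main result and plan of the paper}
\begin{theorem}[Tsubouchi \cite{T}]\label{thm:main}
Let $1<p<\infty$, let the assumptions of Subsection \ref{sec:assume} hold, and let $f\in L^{q,r}(\Omega_T)$ with \eqref{eq:qr}. Let $u$ be a weak solution of \eqref{eq:system}, and assume \eqref{eq:sub} if $p\le\pc$. Then $Du$ has a continuous representative in $\Omega_T$.
\end{theorem}

The paper \cite{T} also contains explicit a priori estimates and existence results. They are not part of this theorem, and we do not reprove them.

Section \ref{sec:prelim} collects properties of the flux and the linear tools. Section \ref{sec:approx} constructs the approximate solutions and shows that they converge. Section \ref{sec:weak} derives the subsolution inequality, and Section \ref{sec:bound} the gradient bound. Section \ref{sec:nondeg} treats gradients that are close to a non-zero constant. Theorem \ref{thm:main} is proved in Section \ref{sec:cont}.

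\section{Preliminaries}\label{sec:prelim}
From now on $u$, $S$ and $f$ are as in Theorem \ref{thm:main}. After lowering $q$ and $r$, we may assume that both are finite, so that $\beta\coloneqq1-n/q-2/r\in(0,1)$. H\"older's inequality gives
\begin{equation}\label{eq:fscale}
 \rho\,[f]_{Q_\rho}\le C\rho^\beta .
\end{equation}
If $p>\pc$ we set $\varsigma=2$. If $p\le\pc$, then $2\le n(2-p)/p<n$, and we replace $\varsigma$ by $\min\{\varsigma,n\}$. In both cases
\begin{equation}\label{eq:varsigma}
 u\in L^\varsigma_{\mathrm{loc}}(\Omega_T),\qquad 2\le\varsigma<q,\qquad \kappa\coloneqq1-\frac{(2-p)_+}2\Big(1+\frac n\varsigma\Big)>0 .
\end{equation}

\subsection{Basic structures of the flux}
Write $b'=\partial_sb$. The structural assumptions give
\begin{equation}\label{eq:b}
 \min\{b,\,b+sb'\}\ge cs^{p-2},\qquad b+s|b'|+|\nabla_xb|\le C(s^{-1}+s^{p-2}).
\end{equation}
The numbers $b$ and $b+sb'$ are the eigenvalues of the derivative of $W\mapsto b(z,|W|)W$ at $|W|=s$. Moreover, $\cA(z,\cdot)$ is the subdifferential of the strictly convex function $\zeta\mapsto\int_0^{|\zeta|_\gamma}sb(z,s)\,ds$. Hence
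\begin{equation}\label{eq:mono}
 (S_1-S_2)\cdot(\zeta_1-\zeta_2)>0\quad\text{if }\zeta_1\ne\zeta_2,\ S_1\in\cA(z,\zeta_1),\ S_2\in\cA(z,\zeta_2).
\end{equation}

\begin{lemma}\label{lem:flux}
Let $M\ge2$, $1/M\le|\xi|\le M$ and $|\zeta|\le M$. Let $z=(x,t)$ and $z'=(x',t)$, where $x,x'$ lie in a ball contained in $\Omega$ and $t$ is outside a fixed null set. Then $D_\zeta A(z',\xi)$ is symmetric with eigenvalues in $[c,C]$, and every $S_1\in\cA(z,\zeta)$ satisfies
\begin{gather}
 |S_1-A(z',\xi)-D_\zeta A(z',\xi)(\zeta-\xi)|\le\omega(|\zeta-\xi|)\,|\zeta-\xi|+C|x-x'|,\label{eq:taylor}\\
 (S_1-A(z',\xi))\cdot(\zeta-\xi)\ge c|\zeta-\xi|^2-C|x-x'|^2.\label{eq:strong}
\end{gather}
Here $\omega$ is bounded, $\omega(s)\to0$ as $s\to0$, and $c,C,\omega$ depend only on $M$, $g_p$ and the structural constants.
\end{lemma}
\begin{proof}
On the annulus $1/(2M)\le|\zeta|\le2M$, the map $A$ is Lipschitz in $x$. There $D_\zeta A$ is symmetric, has eigenvalues in $[c,C]$ by \eqref{eq:b}, and is continuous in $\zeta$ uniformly in $z$. Taylor's formula gives \eqref{eq:taylor} if $|\zeta-\xi|\le1/(2M)$. Otherwise \eqref{eq:taylor} holds because its left side is bounded.

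Next let $\zeta'=\xi+(\zeta-\xi)/(4M^2)$. The segment from $\xi$ to $\zeta'$ lies in the annulus, so $(A(z,\zeta')-A(z,\xi))\cdot(\zeta-\xi)\ge c|\zeta-\xi|^2$. By \eqref{eq:mono}, $(S_1-A(z,\zeta'))\cdot(\zeta-\xi)\ge0$. Add these inequalities, replace $A(z,\xi)$ by $A(z',\xi)+O(|x-x'|)$, and apply Young's inequality to get \eqref{eq:strong}.
\end{proof}

\subsection{Basic lemmata for linear parabolic problems}
Time derivatives are handled by the usual chain rule, which follows by mollification. If locally $U\in L^2_tW^{1,2}_x$ and $\partial_tU\in L^2_tW^{-1,2}_x$, and if $\nabla\Phi$ is Lipschitz, then
\begin{equation}\label{eq:chain}
 \langle\partial_tU,\eta\nabla\Phi(U)\rangle=-\iint\Phi(U)\,\partial_t\eta\qquad\text{for }\eta\in C_c^\infty .
\end{equation}
The next proposition lists the regularity theorems that we quote.

\begin{proposition}\label{prop:scalar}
Let $\sC(x,t)$ be a measurable symmetric matrix with eigenvalues in $[\lambda,1/\lambda]$ on a cylinder $Q$. Let $y\ge0$ be a scalar function with $y\in L^{2,\infty}(Q)$ and $\nabla y\in L^2(Q)$. Put $\mathcal N=\|F\|_{L^{q,r}(Q)}+\|h\|_{L^{q/2,r/2}(Q)}$.
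\begin{enumerate}
\item[(i)] If $\partial_ty-\divx(\sC\nabla y+ye)\le C_0y$ with a bounded vector field $e$ and a constant $C_0$, then $y$ is locally bounded.
\item[(ii)] If $Q=Q_1$ and $\partial_ty-\divx(\sC\nabla y+F)\le h$, then
\[
 \esssup_{Q_{1/4}}y\le C\big(\|y\|_{L^2(Q_{1/2})}+\mathcal N\big).
\]
\item[(iii)] If $Q=\widehat Q_2$, $y$ is bounded and $\partial_ty-\divx(\sC\nabla y+F)\ge h$, then for $0<s<1/2$,
\[
 \|y\|_{L^1(B_1\times(-1,-2s^2))}\le C_s\Big(\essinf_{\widehat Q_s}y+\mathcal N\Big).
\]
\end{enumerate}
The constants depend only on $n,\lambda,q,r$, and in (iii) also on $s$.
\end{proposition}

For $F=0$ and $h=0$ these are the local maximum principle and the weak Harnack inequality of Moser and Trudinger \cite{Moser,Tru}; see also \cite[Theorems 6.17 and 6.18]{Lieb}. The position of the two cylinders in (iii) is reached by the usual finite chain of cylinders. In general, let $y_0$ solve $\partial_ty_0-\divx(\sC\nabla y_0+F)=h$ with zero data on the parabolic boundary. Then $|y_0|\le C\mathcal N$ by \cite[Chapter III, Theorem 7.1]{LSU} or \cite[Theorem 1]{AS}, and the homogeneous case applies to $y-y_0+C\mathcal N$.

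For systems we need only the following elementary lemma. The $L^1$-average in its second estimate takes the place of Gehring's lemma.

\begin{lemma}\label{lem:linear}
Let $\sB(t)$ be a measurable family of symmetric linear maps of $\R^{N\times n}$ with eigenvalues in $[\lambda,1/\lambda]$. Suppose that $w,Dw,G,f\in L^2(Q_\rho)$ and
\[
 \partial_tw-\divx(\sB(t)Dw)=\divx G+f\quad\text{in }Q_\rho .
\]
Put $H=|G|+\rho|f|$ and $K=[Dw]_{Q_\rho}+[H]_{Q_\rho}$. Then there is an affine map $\ell=\ell(x)$ with $|D\ell|\le CK$ such that, for all $0<\theta\le1/2$,
\begin{align}
 [Dw-D\ell]_{Q_{\theta\rho}}&\le C\theta K+C_\theta[H]_{Q_\rho},\label{eq:lin1}\\
 (\theta\rho)^{-1}[w-\ell]_{Q_{\theta\rho}}&\le C\theta K+C_\theta\fint_{Q_\rho}H .\label{eq:lin2}
\end{align}
Here $C$ depends only on $n,N,\lambda$, and $C_\theta$ also on $\theta$.
\end{lemma}
\begin{proof}
By scaling we may take $Q_\rho=Q_1(0)$. Extend $G$ and $f$ by zero to $\R^n\times(-1,0)$, and let $y$ solve the same system there with $y(\cdot,-1)=0$. The Fourier transform in $x$ turns the system into an ordinary differential equation whose matrix is at least $\lambda|\xi|^2$. Thus
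\[
 |\hat y(\xi,t)|\le(1+|\xi|)\int_{-1}^te^{-\lambda|\xi|^2(t-s)}\big(|\hat G|+|\hat f|\big)(\xi,s)\,ds .
\]
Since $\int_0^1e^{-\lambda|\xi|^2s}ds\le C(1+|\xi|)^{-2}$, Young's convolution inequality in time gives $\|(1+|\xi|)\hat y\|_{L^2}\le C\|H\|_{L^2}$. Also $|\hat y|\le C(1+|\xi|)\|H\|_{L^1}$. Splitting the frequencies at $|\xi|=L$, we obtain
\begin{equation}\label{eq:y}
 \|Dy\|_{L^2}\le C\|H\|_{L^2},\qquad\|y\|_{L^2}\le CL^{-1}\|H\|_{L^2}+C_L\|H\|_{L^1}\quad(L\ge1).
\end{equation}
The map $h=w-y$ solves the homogeneous system, and $\|Dh\|_{L^2(Q_1)}\le CK$. As $\sB$ does not depend on $x$, all spatial derivatives of $h$ solve it too. Their energy inequalities and the Sobolev embedding give $|Dh|+|D^2h|+|D^3h|\le CK$ in $Q_{1/2}$. By the system, $|\partial_th|+|\partial_tDh|\le CK$ there. So $\ell(x)=h(0,0)+Dh(0,0)x$ satisfies $|Dh-D\ell|\le C\theta K$ and $|h-\ell|\le C\theta^2K$ in $Q_\theta$. Now add the bounds \eqref{eq:y} for $y$, with $L=\theta^{-3-n/2}$.
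\end{proof}

\section{Approximate systems and their convergence}\label{sec:approx}
\subsection{Construction of the approximate solutions}
Theorem \ref{thm:main} is local, so we fix a cylinder $\cQ=B\times(t_1,t_2)\Subset\Omega_T$ around a given point, where $B$ is a ball. Constants may depend on $u$, $f$ and $\cQ$. They do not depend on the index $k$ below, unless we say otherwise.

Let $\bar u_k,\bar S_k,f_k$ be the space-time mollifications of $u,S,f$ along a sequence of radii tending to zero. They are smooth on $\overline\cQ$, they satisfy $\partial_t\bar u_k-\divx\bar S_k=f_k$, and $f_k\to f$ in $L^{q,r}(\cQ)$. Note that $|S|\le C(1+|Du|^{p-1})\in L^{p'}_{\mathrm{loc}}$. After passing to a subsequence, $D\bar u_k\to Du$ and $\bar S_k\to S$ a.e., with majorants in $L^p$ and $L^{p'}$, and $\bar u_k(t)\to u(t)$ in $L^\varsigma(B)$ for a.e.\ $t$. By increasing $t_1$ slightly, we may assume that $\bar u_k(t_1)$ is bounded in $L^\varsigma(B)$. Set
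\[
 \Xi_k=C_1\big(1+|D\bar u_k|+|\bar S_k|^{1/(p-1)}\big),\qquad N_k=\sqrt N\big(\|\bar u_k\|_{L^\infty(\cQ)}+T\|f_k\|_{L^\infty(\cQ)}\big),
\]
where the structural constant $C_1\ge1$ is fixed in Lemma \ref{lem:conv}. Then $\sup_k\Xi_k\in L^p(\cQ)$. Choose numbers $L_k$ with
\begin{equation}\label{eq:Lk}
 L_k\ge k+\sup_\cQ\Xi_k,\qquad\text{and also}\quad L_k^{2-p}\ge N_k^\varsigma\quad\text{if }p\le\pc .
\end{equation}
For $s\ge0$ define
\[
 \Theta_k(s)=\min\{\max\{s,1/L_k\},L_k\},\qquad b_k(z,s)=b(z,\Theta_k(s)),\qquad\phi_k(z,s)=s\,b_k(z,s).
\]
We put $b_k'=0$ at the two corners, and often omit $z$. By \eqref{eq:b},
\begin{equation}\label{eq:bk}
 \min\{b_k,\,b_k+sb_k'\}\ge c\,\Theta_k(s)^{p-2},\qquad b_k+s|b_k'|+|\nabla_xb_k|\le C\big(\Theta_k(s)^{-1}+\Theta_k(s)^{p-2}\big).
\end{equation}
In particular $\phi_k$ is increasing in $s$. For fixed $k$, the field $A_k(z,\zeta)=b_k(z,|\zeta|_\gamma)\zeta\gamma$ is globally Lipschitz and strongly monotone in $\zeta$. By the basic existence theorem for monotone operators \cite[Chapter III, Proposition 4.1]{Sho}, there is $u_k\in L^2(t_1,t_2;W^{1,2}(B))\cap C([t_1,t_2];L^2(B))$ with
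\begin{equation}\label{eq:approx}
 \partial_tu_k-\divx A_k(z,Du_k)=f_k\quad\text{in }\cQ,\qquad u_k=\bar u_k\quad\text{on the parabolic boundary of }\cQ .
\end{equation}
We write $S_k=A_k(z,Du_k)$ and $v_k=|Du_k|_\gamma$, so that $S_k\cdot Du_k=\phi_k(v_k)v_k$ and $|S_k|\le C\phi_k(v_k)$. Each component of $u_k$ solves a scalar linear equation with the matrix $b_k(v_k)\gamma$. Hence $|u_k|\le N_k$ by the weak maximum principle.

\subsection{Convergence of the approximate solutions}
\begin{lemma}\label{lem:conv}
We have $\sup_t\|u_k(t)-\bar u_k(t)\|_{L^2(B)}\to0$. Along a subsequence, $Du_k\to Du$ a.e.\ in $\cQ$.
\end{lemma}
\begin{proof}
Let $I_k=(S_k-\bar S_k)\cdot(Du_k-D\bar u_k)$. The systems for $u_k$ and $\bar u_k$ have the same force. Testing their difference with $u_k-\bar u_k$ gives
\begin{equation}\label{eq:identity}
 \frac12\|u_k(t)-\bar u_k(t)\|_{L^2(B)}^2+\int_{t_1}^t\!\int_BI_k=0\qquad(t_1\le t\le t_2).
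\end{equation}
Since $1\le\Xi_k\le L_k$, the value $\phi_k(\Xi_k)$ is comparable to $\Xi_k^{p-1}$. Where $v_k\le\Xi_k$, this gives $|I_k|\le C\Xi_k^p$. Where $v_k\ge\Xi_k$, we have $|D\bar u_k|\le v_k/C_1$ and $|\bar S_k|\le CC_1^{1-p}\phi_k(v_k)$. We fix $C_1$ so large that $I_k\ge\frac12\phi_k(v_k)v_k$ there. Altogether
\begin{equation}\label{eq:Ik}
 I_k\ge cv_k-C\Xi_k^p .
\end{equation}

Fix a point $z$ at which $D\bar u_k\to Du$ and $\bar S_k\to S\in\cA(z,Du)$. Consider any subsequence along which $I_k(z)$ is bounded above. By \eqref{eq:Ik}, along a further subsequence $Du_k(z)\to\zeta$ and $S_k(z)\to S'$ for some $\zeta$ and $S'$. We have $S'\in\cA(z,\zeta)$. This is clear if $\zeta\ne0$. If $\zeta=0$, it holds because $|Du_k/\Theta_k(v_k)|_\gamma\le1$ for large $k$, while the term containing $a_p$ is $O(\Theta_k(v_k)^{p-1})$ and tends to zero. Thus $I_k(z)\to(S'-S)\cdot(\zeta-Du)$, and by \eqref{eq:mono} this limit is positive unless $\zeta=Du(z)$. We conclude that $\liminf I_k(z)\ge0$, and that $I_k(z)\to0$ implies $Du_k(z)\to Du(z)$.

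By \eqref{eq:Ik} and dominated convergence, the negative parts of $I_k$ tend to zero in $L^1(\cQ)$. Now \eqref{eq:identity} gives the first assertion and shows that $I_k\to0$ in $L^1(\cQ)$. A subsequence of $I_k$ then tends to zero a.e., which gives the second assertion.
\end{proof}

We keep this subsequence from now on.

\subsection{An integral bound on time slices}
\begin{lemma}\label{lem:Ls}
For every ball $B'\Subset B$, we have $\sup_k\sup_t\|u_k(t)\|_{L^\varsigma(B')}<\infty$.
\end{lemma}
\begin{proof}
If $p>\pc$, then $\varsigma=2$, and the claim follows from Lemma \ref{lem:conv} and $u\in L^{2,\infty}_{\mathrm{loc}}$. Let $p\le\pc$. Take $\eta\in C_c^\infty(B;[0,1])$ with $\eta=1$ on $B'$, and put $\chi=p\varsigma/(2-p)\ge\varsigma$. We test \eqref{eq:approx} with $\varphi=\eta^\chi|u_k|^{\varsigma-2}u_k$. The derivative of $|u_k|^{\varsigma-2}$ contributes the non-negative term $(\varsigma-2)\eta^\chi b_k|u_k|^{\varsigma-2}\big|\nabla|u_k|\big|_\gamma^2$, so
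\[
 S_k\cdot D\varphi\ge\eta^{\chi-1}|u_k|^{\varsigma-2}\phi_k(v_k)\,(\eta v_k-C|u_k|).
\]
The right side is negative only where $\eta>0$ and $v_k<C|u_k|/\eta$. Since $\phi_k(s)\le C(1+s^{p-1}+L_k^{p-2}s)$, we get
\[
 -S_k\cdot D\varphi\le C\big(\eta^{\chi-1}|u_k|^{\varsigma-1}+\eta^{\chi-p}|u_k|^{\varsigma+p-2}+L_k^{p-2}|u_k|^\varsigma\big)\le C\big(1+\eta^\chi|u_k|^\varsigma\big).
\]
Indeed, the first term is at most $(\eta^\chi|u_k|^\varsigma)^{1-1/\varsigma}$, the second equals $(\eta^\chi|u_k|^\varsigma)^{1-(2-p)/\varsigma}$, and the third is at most $1$ by \eqref{eq:Lk}. By H\"older's inequality, $y(t)=1+\int_B\eta^\chi|u_k(t)|^\varsigma$ therefore satisfies
\[
 y'\le C\big(1+\|f_k(t)\|_{L^\varsigma(B)}\big)\,y .
\]
Since $y(t_1)\le C$ and $\varsigma<q$, Gronwall's lemma completes the proof.
\end{proof}

\section{Regularity of approximate solutions and a weak formulation}\label{sec:weak}
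\subsection{Qualitative regularity}
\begin{lemma}\label{lem:qual}
For each $k$, we have $D^2u_k\in L^2_{\mathrm{loc}}(\cQ)$ and $Du_k\in L^\infty_{\mathrm{loc}}(\cQ)$.
\end{lemma}
\begin{proof}
In this proof constants depend on $k$. Put $U=Du_k$. The field $A_k$ is Lipschitz and strongly monotone in $\zeta$, and $|\nabla_xA_k|\le C|\zeta|$. So the energy inequality for spatial difference quotients of $u_k$ gives $U\in L^{2,\infty}_{\mathrm{loc}}$ and $DU\in L^2_{\mathrm{loc}}$.

Choose $K$ such that $v_k>L_k$ wherever $|U|>K$. On that set $S_k=U\sC$, where $\sC=b(z,L_k)\gamma$ is Lipschitz in $x$. Differentiating \eqref{eq:approx}, we find
\[
 \partial_tU-\partial_i(\sC_{ij}\partial_jU+R_i)=Df_k,\qquad R\in L^2_{\mathrm{loc}},\qquad|R|\le C|U|\ \text{ a.e.\ on }\{|U|>K\}.
\]
Let $\Phi$ be a smooth radial convex function that vanishes for $|U|\le K$ and equals $|U|-2K$ for $|U|\ge3K$. Then $|\nabla\Phi|\le1$ and $0\le\nabla^2\Phi\le C/(1+|U|)$. The Cauchy--Schwarz inequality for the form $\nabla^2\Phi=\nabla^2\Phi(U)$ gives
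\[
 \nabla^2\Phi(\sC_{ij}\partial_jU+R_i,\,\partial_iU)\ge-C\,\nabla^2\Phi(R_i,R_i)\ge-C|U| .
\]
Test the system with $\eta\nabla\Phi(U)$, where $0\le\eta\in C_c^\infty(\cQ)$, and use \eqref{eq:chain}. The function $y=1+\Phi(U)$ satisfies $|U|\le Cy$, and we obtain $\partial_ty-\divx(\sC\nabla y+ye)\le Cy$ with the bounded field $e_i=R_i\cdot\nabla\Phi(U)/y$. By Proposition \ref{prop:scalar}(i), $y$ is locally bounded.
\end{proof}

\subsection{The subsolution inequality}
Let $\mu\ge1$, $0<\delta<1$ and $\Lambda=\Theta_k(\mu)^{p-2}$. For $\delta\mu\le s\le\mu$ we have $\delta\le\delta\Theta_k(\mu)\le\Theta_k(s)\le\Theta_k(\mu)$. So \eqref{eq:bk} gives
\begin{equation}\label{eq:level}
 \min\{b_k,\,b_k+sb_k'\}\ge c\Lambda,\qquad b_k+s|b_k'|+|\nabla_xb_k|\le C\Lambda\qquad(\delta\mu\le s\le\mu).
\end{equation}
Here and in the next lemma, $c$ and $C$ depend only on $\delta$ and the structural constants.

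\begin{lemma}\label{lem:sub}
Suppose that $v_k\le\mu$ a.e.\ in a cylinder $Q\subset\cQ$. Put $w=(v_k/\mu-\delta)_+^2$ and $f_*=1+|f_k|/(\Lambda\mu)$. Then, for some vector field $F$ with $|F|\le Cf_*$,
\begin{equation}\label{eq:subsol}
 \partial_tw-\Lambda\divx(\sC\nabla w+F)\le C(1+\Lambda f_*^2)\quad\text{in }Q .
\end{equation}
The symmetric matrix $\sC$ has eigenvalues in $[c,C]$. It is given by
\begin{equation}\label{eq:C}
 \sC=\Lambda^{-1}\sigma\,(c_{ij})\,\sigma,\qquad c_{ij}=b_k(\bar v)\,\delta_{ij}+b_k'(\bar v)\frac{W_i\cdot W_j}{\bar v},\qquad\bar v=\max\{v_k,\delta\mu\},
\end{equation}
where $W_1,\dots,W_n\in\R^N$ are the columns of $W=Du_k\,\sigma$.
\end{lemma}
\begin{proof}
We drop the index $k$. Since $|W|=v\le\bar v$, the eigenvalues of $(c_{ij})$ lie between $b(\bar v)$ and $b(\bar v)+\bar vb'(\bar v)$. So the bounds for $\sC$ follow from \eqref{eq:level}.

\emph{Step 1: the system for $W$.} Let $X_i=\sigma_{ij}\partial_j$ and $P=b(v)W$. Then $W_i=X_iu$, and \eqref{eq:approx} reads $\partial_tu=\partial_l(\sigma_{jl}P_j)+f$. For a test map $\varphi=(\varphi_1,\dots,\varphi_n)$, it follows that
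\[
 \langle\partial_tW,\varphi\rangle=-\iint\big(\partial_l(\sigma_{jl}P_j)+f\big)\cdot\partial_\nu(\sigma_{i\nu}\varphi_i)+\iint(\partial_t\sigma_{i\nu})\,\partial_\nu u\cdot\varphi_i .
\]
In the term containing $P$, we exchange $\partial_l$ and $\partial_\nu$ by two integrations by parts. Expanding the products gives
\begin{equation}\label{eq:W}
 \langle\partial_tW,\varphi\rangle+\iint X_iP_j\cdot X_j\varphi_i=\iint\big(R^1\cdot D\varphi+R^0\cdot\varphi\big),
\end{equation}
where $|R^1|\le C(|P|+|f|)$ and $|R^0|\le C(|DP|+|P|+|f|+v)$. By Lemma \ref{lem:qual} and density, \eqref{eq:W} holds for all compactly supported $\varphi\in L^2_tW^{1,2}_x$. We choose
\[
 \varphi=\eta\,\psi(v)W,\qquad\psi(s)=2\mu^{-2}(1-\delta\mu/s)_+,\qquad0\le\eta\in C_c^\infty(Q).
\]
The map $W\mapsto\psi(|W|)W$ is Lipschitz, and it is the gradient of $(|W|/\mu-\delta)_+^2$. Hence $X_iw=\psi vX_iv$, and the first term of \eqref{eq:W} equals $-\iint w\,\partial_t\eta$ by \eqref{eq:chain}. Outside the set $\{v>\delta\mu\}$, both $\varphi$ and $D\varphi$ vanish a.e. The pointwise estimates below are made on this set, where \eqref{eq:level} applies.

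\emph{Step 2: the principal term.} Second derivatives cancel in the commutator of $X_i$ and $X_j$, so $X_iW_j=X_jW_i+O(v)$. Therefore
\[
 X_iP_j=Y_{ij}+O(\Lambda\mu),\qquad\text{where }Y_{ij}=b\,X_jW_i+b'\,(X_iv)\,W_j .
\]
Let $|XW|^2=X_jW_i\cdot X_jW_i$ and $|Xv|^2=X_iv\,X_iv\le|XW|^2$. Using $W_i\cdot X_jW_i=vX_jv$, we compute
\begin{align*}
 Y_{ij}\cdot W_i&=v\,c_{ij}X_iv,\\
 Y_{ij}\cdot X_jW_i&=b|XW|^2+vb'|Xv|^2+O(\Lambda\mu|Xv|)\ge c\Lambda|XW|^2-C\Lambda\mu|XW| .
\end{align*}
Put $J^2=\psi|XW|^2+v\psi'|Xv|^2$. We have $\psi,\psi'\ge0$ and $\psi+v\psi'=2\mu^{-2}$, so
\begin{equation}\label{eq:J}
 |\psi W|\le\frac2\mu,\qquad\psi|XW|+|D(\psi W)|\le\frac{CJ}\mu .
\end{equation}
Since $X_j\varphi_i=\psi W_iX_j\eta+\eta\psi X_jW_i+\eta\psi'(X_jv)W_i$, these formulas give
\begin{equation}\label{eq:principal}
 Y_{ij}\cdot X_j\varphi_i\ge\Lambda\,\sC\nabla w\cdot\nabla\eta+\Lambda\eta\,(cJ^2-CJ).
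\end{equation}

\emph{Step 3: the remainders.} We move the term $X_iP_j-Y_{ij}=O(\Lambda\mu)$ into $R^1$. Then $|R^1|\le C\Lambda\mu f_*$ and $|R^0|\le C(\Lambda|XW|+\Lambda\mu f_*+\mu)$. The part of $R^1\cdot D\varphi$ that contains $\nabla\eta$ has the form $-\Lambda F\cdot\nabla\eta$, where $F$ does not depend on $\eta$. By \eqref{eq:J}, $|F|\le Cf_*$ and
\[
 R^1\cdot D\varphi+R^0\cdot\varphi\le-\Lambda F\cdot\nabla\eta+C\eta\,(\Lambda f_*J+\Lambda f_*+1).
\]
Insert this and \eqref{eq:principal} into \eqref{eq:W}. Young's inequality absorbs the terms linear in $J$ into $c\Lambda\eta J^2$, and \eqref{eq:subsol} follows.
\end{proof}

\section{Gradient bounds}\label{sec:bound}
Fix a ball $B'\Subset B$, and let $\cQ'=B'\times(t_1,t_2)$. With $\kappa$ from \eqref{eq:varsigma}, put $\vartheta=(2+n/\varsigma)/\kappa$.

\begin{lemma}\label{lem:half}
There is $d_0\in(0,1)$, independent of $k$, with the following property. Let $0<d\le d_0$ and $\mu\ge d^{-\vartheta}$, and set
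\[
 \Lambda=\Theta_k(\mu)^{p-2},\qquad\rho=d\,\mu^{-(2-p)_+/2},\qquad\tau=\rho^2/\Lambda .
\]
If $Q_d(z_0)\Subset\cQ'$ and $v_k\le\mu$ a.e.\ in $Q_d(z_0)$, then $v_k\le\mu/2$ a.e.\ in $B_{\rho/4}(x_0)\times(t_0-\tau/16,t_0)$.
\end{lemma}
\begin{proof}
Since $1\le\Theta_k(\mu)\le\mu$, we have $\Lambda\ge\mu^{-(2-p)_+}$. Hence $\rho\le d$ and $\tau\le d^2$, and $Q=B_\rho(x_0)\times(t_0-\tau,t_0)$ lies in $Q_d(z_0)$. The choice of $\vartheta$ gives
\begin{equation}\label{eq:key}
 \mu\rho^{1+n/\varsigma}=\mu^\kappa d^{1+n/\varsigma}\ge d^{-1}.
\end{equation}
Let $w$ and $f_*$ be as in Lemma \ref{lem:sub} with $\delta=1/4$. Composing $w$, $|u_k|/(\mu\rho)$ and $\rho f_*$ with the map $(x,t)\mapsto(x_0+\rho x,t_0+\tau t)$, we obtain functions $\tilde w$, $\tilde u$ and $\tilde f$ on $Q_1$. By Lemma \ref{lem:Ls}, \eqref{eq:key} and $\varsigma<q$,
\begin{equation}\label{eq:small}
 \|\tilde u\|_{L^2(Q_1)}\le\frac C{\mu\rho^{1+n/\varsigma}}\le Cd,\qquad
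 \|\tilde f\|_{L^{q,r}(Q_1)}\le C\rho+\frac{\tau^{1-1/r}}{\mu\rho^{1+n/q}}\|f_k\|_{L^{q,r}(\cQ)}\le Cd .
\end{equation}

Let $Q'=B_{\rho/2}(x_0)\times(t_0-\tau/4,t_0)$. Test \eqref{eq:approx} with $\eta u_k$, where the cut-off function $\eta$ equals $1$ on $Q'$ and vanishes near the parabolic boundary of $Q$. By \eqref{eq:level}, $|S_k|\le C\phi_k(\mu)\le C\Lambda\mu$ in $Q$, and $S_k\cdot Du_k\ge c\Lambda\mu^2$ where $w>0$. Hence
\[
 \Lambda\mu^2\,|Q'\cap\{w>0\}|\le C\iint_Q\Big(\frac{|u_k|^2}\tau+\frac{\Lambda\mu|u_k|}\rho+|f_k||u_k|\Big).
\]
Divide by $\Lambda\mu^2|Q|$. Since $w\le1$, we obtain from \eqref{eq:small} that
\[
 \|\tilde w\|_{L^2(Q_{1/2})}^2\le C\iint_{Q_1}(\tilde u^2+\tilde u+\tilde f\tilde u)\le Cd .
\]
Because $\tau\Lambda=\rho^2$, inequality \eqref{eq:subsol} becomes $\partial_t\tilde w-\divx(\tilde\sC\nabla\tilde w+\tilde F)\le C(\tau+\tilde f^2)$ in $Q_1$. Here $|\tilde F|\le C\tilde f$, and the eigenvalues of $\tilde\sC$ lie in $[c,C]$. Proposition \ref{prop:scalar}(ii) now gives $\tilde w\le Cd^{1/2}$ a.e.\ in $Q_{1/4}$. For small $d_0$ this is at most $1/16$, which means that $v_k\le\mu/2$.
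\end{proof}

\begin{proposition}\label{prop:bound}
For every $\cQ_0\Subset\cQ$, we have $\sup_k\|v_k\|_{L^\infty(\cQ_0)}<\infty$. In particular $Du\in L^\infty_{\mathrm{loc}}(\cQ)$.
\end{proposition}
\begin{proof}
Let $Q_{2R}(z_1)\Subset\cQ'$ with $R\le d_0$. For $s\le2R$, the number $M(s)=\esssup_{Q_s(z_1)}v_k$ is finite by Lemma \ref{lem:qual}. Let $R\le s<s'\le2R$. At every $z_0\in Q_s(z_1)$ we apply Lemma \ref{lem:half} with $d=s'-s$ and $\mu=M(s')+d^{-\vartheta}$. Countably many of the resulting small cylinders cover $Q_s(z_1)$, so
\[
 M(s)\le\tfrac12M(s')+(s'-s)^{-\vartheta}.
\]
As in \cite[Lemma 1.1]{GG}, we iterate this along $s_j=(2-\chi^j)R$, where $\chi^\vartheta=3/4$. The result is $M(R)\le3((1-\chi)R)^{-\vartheta}$, a bound independent of $k$. Since $B'$ was arbitrary, a finite covering proves the first claim. The second follows from Lemma \ref{lem:conv}.
\end{proof}

\section{Non-degenerate case}\label{sec:nondeg}
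In this section we work with $u$ itself. Let $\cQ_0\Subset\cQ$ be a cylinder, and let $M\ge2$ satisfy $|Du|\le M$ a.e.\ in $\cQ_0$. Constants may depend on $M$.

\begin{lemma}\label{lem:step}
There are $C_0\ge1$ and $\theta,\eps_0\in(0,1/4)$ with the following property. Let $Q_\rho=Q_\rho(z_0)\subset\cQ_0$ and $0<\eps\le\eps_0$. Suppose that
\[
 [Du-\xi]_{Q_\rho}\le\eps,\qquad\rho^\beta\le\eps_0\eps,\qquad M^{-1}+C_0\eps\le|\xi|\le M-C_0\eps .
\]
Then there is $\xi'$ with $|\xi'-\xi|\le C_0\eps$ and $[Du-\xi']_{Q_{\theta\rho}}\le\theta^\beta\eps$.
\end{lemma}
\begin{proof}
Put $w=u-\xi x$, $\sB(t)=D_\zeta A(x_0,t,\xi)$ and $G=S-A(x_0,t,\xi)-\sB(t)Dw$. Then $w$ solves the system of Lemma \ref{lem:linear}, and \eqref{eq:taylor} gives
\[
 H\le\omega(|Dw|)|Dw|+C\rho+\rho|f| .
\]
The function $\omega$ is bounded, and $\omega(s)s\le\alpha s+C_\alpha s^2$ for each $\alpha>0$. With \eqref{eq:fscale} we get
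\[
 K\le C\eps,\qquad\fint_{Q_\rho}H\le(\alpha+C_\alpha\eps_0)\,\eps .
\]
Let $\ell$ be the affine map from Lemma \ref{lem:linear}, and set $\ell'=\xi x+\ell$ and $\xi'=D\ell'$. The bound $|D\ell|\le CK$ fixes a constant $C_0$, independent of $\theta$ and $\eps_0$, such that $|\xi'-\xi|\le C_0\eps$. In particular $1/M\le|\xi'|\le M$.

We have $\partial_t(u-\ell')-\divx(S-A(x_0,t,\xi'))=f$. Test this with $\eta^2(u-\ell')$, where $\eta$ is a cut-off function between $Q_{\theta\rho}$ and $Q_{2\theta\rho}$. Lemma \ref{lem:flux} at $\xi'$ provides \eqref{eq:strong} and the bound $|S-A(x_0,t,\xi')|\le C(|Du-\xi'|+\rho)$. Using Young's inequality and \eqref{eq:fscale}, and then \eqref{eq:lin2}, we find
\[
 [Du-\xi']_{Q_{\theta\rho}}\le\frac C{\theta\rho}[u-\ell']_{Q_{2\theta\rho}}+C\rho^\beta\le\big(C\theta+C_\theta\alpha+C_{\theta,\alpha}\eps_0\big)\,\eps .
\]
Since $\beta<1$, we can choose first $\theta$, then $\alpha$, and then $\eps_0$, so that each of the three terms in the bracket is at most $\theta^\beta/3$.
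\end{proof}

\begin{proposition}\label{prop:eps}
There are $\eps_*,\rho_*>0$ with the following property. If $Q_\rho(z_0)\Subset\cQ_0$, $\rho\le\rho_*$, $2/M\le|\xi|\le M/2$ and $[Du-\xi]_{Q_\rho(z_0)}<\eps_*$, then $Du$ has a continuous representative in a full space-time neighborhood of $z_0$.
\end{proposition}
\begin{proof}
Let $\eps_*=\min\{\eps_0,(1-\theta^\beta)/(C_0M)\}$ and $\rho_*^\beta=\eps_0\eps_*$. The quantity $[Du-\xi]_{Q_\rho(z)}$ is continuous in $z$, so the hypotheses hold at all points $z$ of a neighborhood of $z_0$. Starting from $\xi_0=\xi$, Lemma \ref{lem:step} gives matrices $\xi_j=\xi_j(z)$ with
\[
 [Du-\xi_j]_{Q_{\theta^j\rho}(z)}\le\theta^{j\beta}\eps_*,\qquad|\xi_{j+1}-\xi_j|\le C_0\theta^{j\beta}\eps_* .
\]
The lemma applies at every step, because $(\theta^j\rho)^\beta\le\eps_0\theta^{j\beta}\eps_*$ and $|\xi_j-\xi|+C_0\theta^{j\beta}\eps_*\le1/M$. Hence the continuous functions $z\mapsto\fint_{Q_{\theta^j\rho}(z)}Du$ converge uniformly in this neighborhood. By Lebesgue's differentiation theorem, their limit equals $Du$ a.e.
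\end{proof}

\section{Gradient continuity}\label{sec:cont}
Fix a cylinder $\cQ_0\Subset\cQ$ and a point $z_0\in\cQ_0$. Write
\[
 v=|Du|_\gamma,\qquad m=\lim_{\rho\to0}\,\esssup_{\widehat Q_\rho(z_0)}v .
\]
By Proposition \ref{prop:bound}, there is $\mu\ge1$ such that $v_k\le\mu$ a.e.\ in $\cQ_0$ for all $k$. In particular $m\le\mu$.

\subsection{The length of the gradient at small scales}
\begin{lemma}\label{lem:length}
If $m>0$, then $[v-m]_{Q_\rho(z_0)}\to0$ as $\rho\to0$.
\end{lemma}
\begin{proof}
Let $\delta=m/(2\mu)$ and $w=(v/\mu-\delta)_+^2$. Let $w_k,\sC_k,F_k$ be given by Lemma \ref{lem:sub} in $\cQ_0$. For large $k$ we have $\Lambda=\mu^{p-2}$, and $b_k=b$ near $[\delta\mu,\mu]$. So Lemma \ref{lem:conv} and \eqref{eq:C} show that $w_k\to w$ and $\sC_k\to\sC$ boundedly and a.e., where $\sC$ is uniformly elliptic. The energy inequality for the bounded subsolutions $w_k$ bounds $\nabla w_k$ in $L^2_{\mathrm{loc}}(\cQ_0)$. Along a subsequence, $\nabla w_k\rightharpoonup\nabla w$ and $F_k\rightharpoonup F$ weakly in $L^2_{\mathrm{loc}}$. Since $f_k\to f$ in $L^2$, we can pass to the limit in \eqref{eq:subsol}:
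\begin{equation}\label{eq:limit}
 \partial_tw-\Lambda\divx(\sC\nabla w+F)\le C(1+|f|^2)\quad\text{in }\cQ_0,\qquad|F|\le C(1+|f|).
\end{equation}

Let $w_\rho(x,t)=w(x_0+\rho x,t_0+\rho^2t)$. By the definition of $m$, for each fixed $s\in(0,2]$,
\[
 \esssup_{\widehat Q_s}w_\rho\to(m/\mu-\delta)^2=\delta^2\qquad(\rho\to0).
\]
So the non-negative function $y_\rho=\esssup_{\widehat Q_2}w_\rho-w_\rho$ satisfies $\essinf_{\widehat Q_s}y_\rho\to0$. By \eqref{eq:limit}, it is a supersolution as in Proposition \ref{prop:scalar}(iii), with $\mathcal N\le C\rho^\beta$. Hence $y_\rho\to0$ in $L^1(B_1\times(-1,-2s^2))$ for every $s\in(0,1/2)$. It follows that $w_\rho\to\delta^2>0$ in measure on $Q_1$. Therefore $v(x_0+\rho x,t_0+\rho^2t)\to m$ in measure on $Q_1$, and the claim follows because $v$ is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}[Proof of Theorem \ref{thm:main}]
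It suffices to show that $Du$ has an essential limit at every point. Indeed, these limits then form a continuous function, which agrees with $Du$ at its Lebesgue points. Any point of $\Omega_T$ can serve as $z_0$ above. If $m=0$, the essential limit at $z_0$ is zero.

Let $m>0$. Choose $M\ge2$ so large that $|Du|\le M$ a.e.\ in $\cQ_0$, and that $m/2\le|\xi|_{\gamma(z_0)}\le2m$ implies $2/M\le|\xi|\le M/2$. Let $\eps_*$ and $\rho_*$ be given by Proposition \ref{prop:eps}. Define
\[
 \sB(t)\zeta=b(x_0,t,m)\,\zeta\gamma(z_0),\qquad G=S-\sB(t)Du .
\]
Then $\partial_tu-\divx(\sB(t)Du)=\divx G+f$, and for small $\rho$,
\[
 |G|\le C(|v-m|+\rho)\quad\text{a.e.\ in }Q_\rho=Q_\rho(z_0).
\]
Where $v\ge m/2$, this follows from $S=b(z,v)Du\,\gamma$ and \eqref{eq:b}. Where $v<m/2$, it holds because $G$ is bounded.

Apply Lemma \ref{lem:linear} to $w=u$ in $Q_\rho$. By Lemma \ref{lem:length} and \eqref{eq:fscale}, $[H]_{Q_\rho}\to0$ as $\rho\to0$, and $K\le C$. So \eqref{eq:lin1} gives matrices $\xi_\rho$ such that, for every $\theta\in(0,1/2]$,
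\[
 \limsup_{\rho\to0}\,[Du-\xi_\rho]_{Q_{\theta\rho}}\le C\theta .
\]
Moreover, the triangle inequality gives
\[
 \big||\xi_\rho|_{\gamma(z_0)}-m\big|\le C[Du-\xi_\rho]_{Q_{\theta\rho}}+[v-m]_{Q_{\theta\rho}}+C\rho .
\]
Choose first $\theta$ and then $\rho\le\rho_*$ so small that $[Du-\xi_\rho]_{Q_{\theta\rho}}<\eps_*$ and $m/2\le|\xi_\rho|_{\gamma(z_0)}\le2m$. By Proposition \ref{prop:eps}, applied in $Q_{\theta\rho}$, the map $Du$ has a continuous representative near $z_0$. In particular it has an essential limit at $z_0$.
\end{proof}

\end{document}
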